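\documentclass[preprint,prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{Tidal close limit for unequal black holes colliding head-on
in higher dimensions: anomalous radiation from Brill-Lindquist data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Motivated by the use of point-particle results as benchmarks for
higher-dimensional numerical relativity, we calculate the energy radiated
when a small black hole, released from Brill-Lindquist data, falls head-on
into a large one in $D$ dimensions. We extend the close-limit method to any
starting radius outside the large hole by applying it around the small hole.
For $D\ge7$ the energy does not obey the usual law $E_{\rm rad}\propto q^2$
at small mass ratio $q$. For $D=7$ it is proportional to $q^2\ln(1/q)$, and
the coefficient is obtained in closed form. For $D\ge8$ it is proportional
to $q^{(D+1)/(D-3)}$, and the coefficient is obtained in closed form apart
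from one number for each dimension, which is shown to lie strictly between
0 and 1. The initial master variable and the mass deficit of the equal-mass
close limit, previously computed numerically, are also derived exactly.
\end{abstract}

\maketitle

\section{Introduction}

Collisions of black holes in more than four dimensions have been studied
intensively since it was realized that extra dimensions might lower the
Planck scale \cite{TeV}. They now also serve to test how the dynamics of
general relativity depends on the number of dimensions $D$. The simplest
case is the head-on collision from rest, for which the standard initial data
are those of Brill and Lindquist \cite{BL63}. The basic question is how the
radiated energy $E_{\rm rad}$ depends on $D$, on the separation, and on the
mass ratio $q$. Three methods have been used to answer it.

One is the close-limit method of Price and Pullin \cite{PP94,AP96}, which
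treats two holes inside a common horizon as one perturbed hole. Yoshino,
Shiromizu, and Shibata \cite{YSS05} carried it over to higher dimensions.
For equal masses at small coordinate separation $2z_0$ they found
$E_{\rm rad}/M\simeq\hat E_2z_0^4$, and they computed $\hat E_2$ numerically
for $D=4$--11. They later included initial momentum \cite{YSS06}. These
analyses do not apply once the holes are separate.

The second is full numerical relativity \cite{Witek,Cook17}. Cook
{\it et al.} \cite{Cook17} evolved widely separated Brill-Lindquist data up
to $D=10$, and with mass ratios down to $1/100$ up to $D=8$.

The third is the point-particle approximation, which gives
$E_{\rm rad}/M\propto q^2$. Berti {\it et al.} \cite{BCK11} computed the
coefficient for infall from infinity, and this value is taken as the $q\to0$
limit in the fits of Ref.~\cite{Cook17}. For $D=4$, Lousto and Price
\cite{LP} treated a particle released from Brill-Lindquist data at a finite
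radius, and examined the radiation that is due to conformal flatness.

Conformally flat data do not give each hole its equilibrium tidal
deformation. In four dimensions this is a known source of a high-frequency
initial burst, often called junk radiation \cite{tidalID}. An initial burst
is also seen in higher-dimensional simulations \cite{Witek}, where it is
treated as a small contamination.

In this paper we show that for $D\ge7$ the burst dominates the total radiated
energy as $q\to0$, and we calculate it. Our starting point is that the
neighborhood of the small hole is, at any separation, the close-limit
geometry of Ref.~\cite{YSS05} seen from the other side of its Einstein-Rosen
bridge. For release at a fixed Schwarzschild radius $r_0$ outside the large
hole, we find
\begin{equation}
\frac{E_{\rm rad}}{M}\simeq{\cal G}(r_0)\times
\begin{cases}
\dfrac{105}{64}\,q^2\ln\dfrac1q, & D=7,\\[8pt]
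\epsilon_D\,C_D\,q^{(D+1)/(D-3)}, & D\ge8.
\end{cases}
\label{main}
\end{equation}
The function ${\cal G}$ and the constants $C_D$ are given in closed form, and
$0<\epsilon_D<1$ depends only on $D$. To our knowledge these laws are new.

The linear problem around the small hole is treated without approximation.
Its matching to the binary spacetime is a formal asymptotic expansion, as is
the close-limit method itself, and we do not claim a theorem on the nonlinear
Einstein equations. We reduce $\epsilon_D$ to a scattering integral but do
not evaluate it. No numerical computation is used in the derivation.

Section II describes the data near the small hole. Section III sets up the
close-limit problem and matches it to the exterior. Section IV gives the
spectrum and the radiated energy, together with two independent checks, and
Sec.~V is a summary. The master variables are derived in Appendix A and the
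energy integral in Appendix B.

\section{The Brill-Lindquist initial data}

\subsection{The solution for unequal masses}

We write $n=D-2$ and $p=D-3$. The data have vanishing extrinsic curvature and
the metric $h_{ab}=\varPsi^{4/p}\delta_{ab}$ with
\begin{equation}
\varPsi=\varPsi_1+\frac{\mu}{4|X-X_0|^p},\qquad
\varPsi_1=1+\frac{1}{4|X|^p}.
\end{equation}
The factor $\varPsi_1$ alone describes a Schwarzschild hole of mass
$M_1=n\Omega_n/16\pi G$, where $\Omega_n$ is the area of the unit $n$-sphere.
Its gravitational radius is our unit of length. The total mass is
$M=(1+\mu)M_1$. The mass $M_2$ of the small hole, measured at its own
asymptotic end, and its gravitational radius $a$ are given by
\begin{equation}
q\equiv M_2/M_1=a^p=\mu\varPsi_1(X_0).
\end{equation}
We take $X_0$ outside the large hole, at the Schwarzschild radius
$r_0=|X_0|\varPsi_1(X_0)^{2/p}>1$, and put $f_0=1-r_0^{-p}$. We consider
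$q\to0$ at fixed $r_0$, so that $M$ and $M_1$ need not be distinguished.

\subsection{Geometry near the small hole}

We introduce coordinates $Y$ centered on the small hole by the special
conformal transformation
\begin{equation}
X-X_0=\frac{Y+|Y|^2b}{s\,\sigma},\qquad
\sigma=1+2b\cdot Y+|b|^2|Y|^2,
\end{equation}
with $s=\varPsi_1(X_0)^{2/p}$ and $b=\nabla\ln\varPsi_1(X_0)/ps$. It
satisfies $|dX|^2=|dY|^2/(s\sigma)^2$ and $|X-X_0|^2=|Y|^2/s^2\sigma$. The
metric therefore becomes, exactly,
\begin{equation}
h=\left(W+\frac{a^p}{4|Y|^p}\right)^{4/p}|dY|^2,\qquad
W=(s\sigma)^{-p/2}\varPsi_1 .
\label{exact}
\end{equation}
Our choice of $s$ and $b$ makes $W=1$ and $\nabla W=0$ at $Y=0$. The metric
$W^{4/p}|dY|^2$ is the Schwarzschild slice of the large hole, which has zero
scalar curvature. Hence $W$ is harmonic, and the Ricci tensor of that slice
at $Y=0$ is ${\cal E}_{ij}=-2\partial_i\partial_jW$. Thus
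\begin{equation}
W=1-\tfrac14{\cal E}_{ij}Y^iY^j+O(|Y|^3).
\label{W}
\end{equation}
This ${\cal E}_{ij}$ is the tidal field of the large hole. Its radial
eigenvalue is $-np/2r_0^{n+1}$ and its $n$ tangential eigenvalues are
$p/2r_0^{n+1}$, so that
\begin{equation}
{\cal E}^2\equiv{\cal E}_{ij}{\cal E}^{ij}=\frac{n(n+1)p^2}{4r_0^{2n+2}}.
\label{E2}
\end{equation}

\section{The close-limit analysis}

\subsection{The close limit around the small hole}

We put $Y=aR\hat Y$ with $|\hat Y|=1$, and introduce the Schwarzschild
coordinate of the small hole,
\begin{equation}
r=R\varPsi_0^{2/p},\qquad \varPsi_0=1+\frac1{4R^p},\qquad
x=r^{-p},\qquad f=1-x.
\end{equation}
A prime denotes $r\,d/dr$, so that $f'=px$. Equations (\ref{exact}) and
(\ref{W}) give
\begin{equation}
h=a^2\left[1+{\cal A}\,\chi_+(r)\,{\mathbb S}+O(a^3)\right]
\left(\frac{dr^2}{f}+r^2d\Omega_n^2\right).
\label{pert}
\end{equation}
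Here ${\mathbb S}$ is the axisymmetric $l=2$ harmonic of unit norm, and
${\cal A}{\mathbb S}=-a^2{\cal E}_{ij}\hat Y^i\hat Y^j/p$. Integrating the
square of this relation over the sphere, we have
\begin{equation}
{\cal A}^2=\frac{2\Omega_n\,a^4{\cal E}^2}{p^2(n+1)(n+3)}.
\label{amp}
\end{equation}
The radial function is the first of
\begin{equation}
\chi_+=\frac{R^l}{\varPsi_0}=r^l\left(\frac{1+\sqrt f}{2}\right)^{1+2l/p},
\qquad
\chi_-=\frac{R^{-l-p}}{\varPsi_0}.
\end{equation}
Both solve the linearized Hamiltonian constraint
\begin{equation}
f\chi''+p\left(f+\tfrac12x\right)\chi'=k^2\chi,\qquad k^2=l(l+p).
\label{harm}
\end{equation}

The perturbation evolved in Ref.~\cite{YSS05} is $\chi_-$. The inversion
$R\to4^{-2/p}/R$ through the throat exchanges $\chi_+$ and $\chi_-$ up to
constant factors. The two problems thus concern the two exteriors of one
perturbed Kruskal spacetime. Our expansion parameter is $a^2{\cal E}$, which
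is small whatever the separation.

\subsection{Master equation and initial master variable}

We use the abbreviations
\begin{equation}
m=k^2-n,\quad \kappa=\frac{k^2}{n},\quad c=\frac{n(n+1)}2,\quad
H=m+cx,\quad H_1=m+c.
\end{equation}
The master variable of Kodama and Ishibashi \cite{KI03} for scalar-type
perturbations obeys
\begin{equation}
\ddot\Phi+L\Phi=0,\qquad L=-\partial_*^2+V,
\label{master}
\end{equation}
where $\partial_*=f\,d/dr$ is the derivative with respect to the tortoise
coordinate $r_*$. As shown in Appendix A, their potential can be written as
\begin{equation}
r^2V=U^2+fU-fU'-\kappa(\kappa-f),\qquad
U=\kappa+f\left(\frac n2-1-\frac{pcx}{H}\right).
\label{V}
\end{equation}
At large $r$ we have $r^2V\to\nu^2-1/4$ with $\nu=l+p/2$.

For time-symmetric data of the form (\ref{pert}), $\dot\Phi=0$ initially, and
$\Phi$ is the solution of
\begin{equation}
f\Phi'+U\Phi=r^{n/2}\chi
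\label{ode}
\end{equation}
that is bounded at the horizon. This equation was integrated numerically in
Ref.~\cite{YSS05}. For any solution $\chi$ of Eq.~(\ref{harm}) we find
\begin{gather}
\Phi_0=\frac{r^{n/2}}{\kappa}\left[\chi+\frac{nf}{H}(\chi-\chi')\right],
\label{Phi0}\\
S\equiv L\Phi_0=-\frac{np\,f\,(\chi'+n\chi)}{2H\,r^{n/2+1}}.
\label{S}
\end{gather}
Equation (\ref{Phi0}) is the $D$-dimensional form of Moncrief's expression
\cite{Moncrief}.

The energy flux at infinity is $(k^2pm/32\pi nG)\dot\Phi^2$ \cite{YSS05}. The
conserved energy with this flux is, for time-symmetric data,
\begin{equation}
E=\frac{k^2pm}{64\pi nG}\,I,\qquad
I=\int\left[(\partial_*\Phi)^2+V\Phi^2\right]dr_* .
\label{energy}
\end{equation}
From now on we set $l=2$, so that $k^2=2(n+1)$ and $m=n+2$. Restoring the
factor $a^p{\cal A}^2$ and using Eq.~(\ref{amp}), we obtain
\begin{equation}
E=\frac{n+2}{n^2p(n+3)}\,M_2\,a^4{\cal E}^2\,I .
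\label{EI}
\end{equation}

\subsection{Subtraction of the static tide}

For $\chi=\chi_+$, Eqs.~(\ref{Phi0}) and (\ref{S}) give at large $r$
\begin{equation}
\Phi_0\simeq A\,r^{n/2+2},\qquad A=\frac{n}{(n+1)(n+2)},\qquad
S\simeq-\frac{np}{2}\,r^{1-n/2}.
\label{asym}
\end{equation}
The growth of $\Phi_0$ represents the tidal field. Let $\Phi_s$ be the
solution of $L\Phi_s=0$ that is bounded at the horizon and has the same
leading growth (Appendix A). It describes a black hole in equilibrium with
the tide. The evolution is
\begin{equation}
\Phi(t,r)=\Phi_s(r)+\Delta(t,r),
\end{equation}
where $\Delta$ solves Eq.~(\ref{master}) and starts at rest from
$\Delta_0=\Phi_0-\Phi_s$. All the radiation is contained in $\Delta$.

The growing parts of $\Phi_0$ and $\Phi_s$ are $r^{n/2+2}$ times series in
$x$, and their first terms cancel. The next term is fixed by $L\Delta_0=S$.
Since $Lr^{3-n/2}\simeq4p\,r^{1-n/2}$, we find
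\begin{equation}
\Delta_0\simeq-\frac n8\,r^{3-n/2}.
\label{tail}
\end{equation}
The integrand of $I$ for $\Delta_0$ therefore behaves as $r^{6-D}$, and the
integral converges only for $D\ge8$. In that case it can be evaluated
exactly (Appendix B), and the energy stored in $\Delta$ is
\begin{gather}
E_\Delta=\gamma_D\,M_2\,a^4{\cal E}^2,\label{EDelta}\\
\gamma_D=\frac{n+2}{4p}\,\lambda
+\frac{(n+2)\,16^{-2/p}}{16(n+1)(n+3)(n^2+3n+4)},\label{gamma}\\
\lambda=\frac{\tan(2\pi/p)}{4^{1+4/p}}\,
\frac{\Gamma(1+2/p)^2}{\Gamma(1/2+2/p)\,\Gamma(3/2+2/p)}.\label{lambda}
\end{gather}
Up to normalization, $\lambda$ is the quadrupolar Love number of the hole.
Its pole at $D=7$ is known from the static problem \cite{Love}.

Part of this energy is absorbed by the small hole. To separate it, let
$\varphi_\omega$ solve $L\varphi_\omega=\omega^2\varphi_\omega$, with an
incident wave $e^{-i\omega r_*}$ of unit amplitude at $r_*\to\infty$ and only
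a transmitted wave at the horizon. Let $\tilde\varphi_\omega$ be the
corresponding solution incident from the horizon. The operator $L$ is
positive \cite{IK03}, and $V$ is integrable, so these modes are complete. By
$L\Delta_0=S$, the expansion coefficients of $\Delta_0$ are those of $S$
divided by $\omega^2$. Hence
\begin{equation}
\frac{dI_{\rm out}}{d\omega}
=\frac{1}{2\pi\omega^2}\left|\int S\varphi_\omega\,dr_*\right|^2,\qquad
\frac{dI_{\rm abs}}{d\omega}
=\frac{1}{2\pi\omega^2}\left|\int S\tilde\varphi_\omega\,dr_*\right|^2
\label{split}
\end{equation}
are the outgoing and absorbed spectra. For $D\ge8$ we have
$I=I_{\rm out}+I_{\rm abs}$, and we define
\begin{equation}
\epsilon_D=I_{\rm out}/I .
\label{eps}
\end{equation}
This number depends neither on $q$ nor on $r_0$.

It satisfies $0<\epsilon_D<1$. Indeed, suppose that $I_{\rm out}=0$. Since $S$
is real, it is then orthogonal to both $\varphi_\omega$ and its complex
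conjugate for almost every $\omega>0$. These two solutions are independent,
because their Wronskian is proportional to the transmission probability,
which does not vanish. Completeness would give $S=0$, contrary to
Eq.~(\ref{asym}). The same argument excludes $I_{\rm abs}=0$.

\subsection{Matching to the exterior and its error}

We now embed this solution in the binary spacetime by matched asymptotic
expansions \cite{DEath}. In this subsection $\omega$ is measured in the units
of the large hole.

Waves with $\omega\ll1/a$ do not resolve the small hole. They are described
by the perturbation of the large hole at first order in $q$, with a point
particle on a radial geodesic. Any fixed frequency band therefore carries an
energy $O(q^2)M$. This accounts for the infall and for the ringdown of the
large hole.

A larger contribution can come only from $\omega\gg1$, that is, from
singularities of the first-order field that travel to infinity. The field
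attached to the particle is singular only on its world line. In the inner
region this field is the small hole together with $\Phi_s$, which follows the
slowly changing tide adiabatically. Its spectrum at infinity falls faster
than any power of $1/\omega$. What remains is the free wave $\Delta$,
launched from $X_0$ at $t=0$.

The part of $\Delta$ with $1\ll\omega\lesssim1/a$ is generated within a
distance and a time $O(1/\omega)$ of the release. The terms omitted from
Eq.~(\ref{W}), and the motion of the small hole, change it by a relative
amount $O(1/\omega)$. It is thus emitted in the static frame at $r_0$, with
the spectrum (\ref{split}). Its angular distribution is that of an
axisymmetric quadrupole \cite{YSS05}, proportional to
$\sin^4\theta\,d\Omega_n$, where $\theta$ is measured from the outward radial
direction.

The metric amplitude of the wave is $O(a^2)$ near the small hole and
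$O(a^{2+n/2})$ at distances of order unity. Focusing on the symmetry axis
raises it by at most a factor $a^{-p/2}$, to $O(a^{5/2})$. Since the
wavelength is of order $a$ or longer, both the amplitude and the curvature of
the wave stay small there. It propagates as a test field in the
geometric-optics limit \cite{Isaacson}. Its energy moves along the null
geodesics of the large hole and is redshifted by $\sqrt{f_0}$.

A ray emitted at the angle $\theta$ has the impact parameter
$r_0\sin\theta/\sqrt{f_0}$. The photon sphere lies at
$r_c=[(n+1)/2]^{1/p}$, and the ray escapes if $\theta<\theta_*$, where
\begin{equation}
\sin\theta_*=\sqrt{\frac{n+1}{n-1}}\;\frac{r_c\sqrt{f_0}}{r_0}.
\end{equation}
The angle $\theta_*$ is acute for $r_0<r_c$ and obtuse for $r_0>r_c$. The
escaping fraction is
\begin{equation}
P(r_0)=\frac{\Gamma((n+5)/2)}{\sqrt\pi\,\Gamma(n/2+2)}
\int_0^{\theta_*}\sin^{n+3}\theta\,d\theta .
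\label{P}
\end{equation}
Rays that are too close to $\theta_*$ for geometric optics to apply, and rays
that return to the small hole, form a fraction that vanishes as
$\omega\to\infty$ and $a\to0$. We conclude that
\begin{equation}
E_{\rm rad}=\sqrt{f_0}\,P(r_0)\,E_{\rm out}\,[1+o(1)]+O(q^2)M,
\label{match}
\end{equation}
where $E_{\rm out}$ is the outgoing energy of $\Delta$ at frequencies
$\omega\gtrsim1$.

\section{Analytic results}

\subsection{Spectrum and radiated energy}

At frequencies small compared with $1/a$, the first integral in
Eq.~(\ref{split}) is dominated by large $r$. In the units of the small hole,
$\varphi_\omega$ there equals $\sqrt{2\pi\omega r}\,J_\nu(\omega r)$ up to a
phase, with $\nu=(n+3)/2$. The region $r\lesssim1$ contributes only
$O(\omega^{\nu+1/2})$. There is no zero-frequency resonance, because $\Phi_s$
grows at infinity. We use Eq.~(\ref{asym}) and
\begin{equation}
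\int_0^\infty r^{(3-n)/2}J_\nu(\omega r)\,dr
=\frac{2^{(3-n)/2}\,\omega^{(n-5)/2}}{\Gamma(p/2+1)},
\end{equation}
where the integral is understood as an Abel limit for $n=2$. This gives
\begin{equation}
\frac{dI_{\rm out}}{d\omega}\simeq
\frac{n^2\,2^{3-n}}{\Gamma(p/2)^2}\,\omega^{n-6}.
\end{equation}
Returning to the units of the large hole with Eq.~(\ref{EI}), we obtain, for
every $D\ge4$,
\begin{equation}
\frac{dE_{\rm out}}{d\omega}\simeq
\frac{(n+2)\,2^{3-n}}{p(n+3)\,\Gamma(p/2)^2}\,
M\,q^2{\cal E}^2\,\omega^{D-8},
\qquad 1\ll\omega\ll\frac1a .
\label{spectrum}
\end{equation}

This spectrum is of order $q^2$, so it is also the high-frequency behavior of
the point-particle calculation. For $D\le6$ its integral converges, and the
law $E_{\rm rad}\propto q^2$ holds. For $D\ge7$ the point-particle energy is
infinite, and the divergence is cut off by the size of the small hole. In
either case the dependence of the burst on the starting radius follows from
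Eqs.~(\ref{E2}) and (\ref{match}):
\begin{equation}
{\cal G}(r_0)=\frac{\sqrt{f_0}\,P(r_0)}{r_0^{2(D-1)}}.
\label{G}
\end{equation}

For $D=7$ the numerical factor in Eq.~(\ref{spectrum}) is $7/128$, and
${\cal E}^2=120/r_0^{12}$. The integral of $d\omega/\omega$ is
$\ln(1/a)=\frac14\ln(1/q)$. The corrections to the spectrum vanish as powers
of $1/\omega$ and $a\omega$, so they do not contribute to the logarithm.
Therefore
\begin{equation}
\frac{E_{\rm rad}}{M}=\frac{105}{64}\,{\cal G}(r_0)\,q^2\ln\frac1q+O(q^2).
\label{D7}
\end{equation}
In this dimension Eq.~(\ref{P}) reads
\begin{equation}
\pi P=\theta_*-\tfrac45\sin2\theta_*+\tfrac15\sin4\theta_*
-\tfrac4{105}\sin6\theta_*+\tfrac1{280}\sin8\theta_* ,
\end{equation}
so the leading term is an elementary function of $r_0$.

For $D\ge8$ the integral is dominated by $\omega\sim1/a$, and
$E_{\rm out}\simeq\epsilon_DE_\Delta$. This is of order $q^{1+4/p}M$, which
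exceeds the $O(q^2)M$ term in Eq.~(\ref{match}) because $p>4$. We obtain
\begin{equation}
\frac{E_{\rm rad}}{M}
=\epsilon_D\,C_D\,{\cal G}(r_0)\,q^{(D+1)/(D-3)}\,[1+o(1)],\qquad
C_D=\frac{n(n+1)p^2}{4}\,\gamma_D .
\label{D8}
\end{equation}
Equations (\ref{D7}) and (\ref{D8}) are the result (\ref{main}). The constants
are listed in Table~\ref{tab}. The unevaluated factor $\epsilon_D$ drops out
of the ratio of the energies for any two choices of $q$ and $r_0$.

\begin{table}[tb]
\caption{The exponent of $q$ and the constants of Eqs.~(\ref{gamma}) and
(\ref{D8}) for $D=8$--11.}
\begin{ruledtabular}
\begin{tabular}{c|cccc}
$D$ & 8 & 9 & 10 & 11\\ \hline
exponent & $9/5$ & $5/3$ & $11/7$ & $3/2$\\
$\gamma_D$ & 0.0778 & 0.0484 & 0.0375 & 0.0314\\
$C_D$ & 20.4 & 24.4 & 33.1 & 45.2
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

For release at the photon sphere, where $P=1/2$, the leading term of
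$E_{\rm rad}/M$ is $0.025\,q^2\ln(1/q)$ for $D=7$ and
$0.26\,\epsilon_8\,q^{9/5}$ for $D=8$. The corresponding values for infall
from infinity are $0.023\,q^2$ and $0.029\,q^2$ \cite{BCK11}.

Thus $E_{\rm rad}/Mq^2$ diverges as $q\to0$ at every finite $r_0>1$ when
$D\ge7$, and the limits $q\to0$ and $r_0\to\infty$ do not commute. Since
${\cal G}$ falls as $r_0^{-2(D-1)}$, the burst is very weak at the wide
separations and moderate mass ratios of Ref.~\cite{Cook17}. Our result does
not conflict with those simulations, and we do not offer it as an explanation
of the $q$ dependence found there.

\subsection{Relation to the weak-field metric}

The spectrum (\ref{spectrum}) can be checked without the master equation. In
a weak field, with $\varPsi=1+u$, the static equations
$R_{ij}=D_iD_jN/N$ with $\ln N\simeq-2u$ require a transverse-traceless (TT)
part of the metric that satisfies
\begin{equation}
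\nabla^2h^{\rm TT}_{ij}=-\frac{8n}{p}\,(\partial_iu\,\partial_ju)^{\rm TT}.
\end{equation}
This is the familiar post-Newtonian equation \cite{JS15}. We insert
$u=a^p/4|Y|^p-{\cal E}_{ij}Y^iY^j/4$. Up to terms removed by the projection,
the cross term in $\partial_iu\,\partial_ju$ is $a^p{\cal E}_{ij}/4|Y|^p$.
The Fourier component of $h^{\rm TT}_{ij}$ with wave number $\omega$ is then
$32\pi GM_2\,{\cal E}_{ij}^{\rm TT}/\omega^4$.

The Brill-Lindquist data lack this term, so they contain a free wave of the
opposite sign, with energy $(64\pi G)^{-1}\int|\nabla h^{\rm TT}|^2$. The
angular average of $|{\cal E}^{\rm TT}|^2$ is ${\cal E}^2p(n+2)/n(n+3)$, the
factor being the ratio of the dimensions of the TT and the traceless
symmetric tensors. Hence
\begin{equation}
\frac{dE_{\rm out}}{d\omega}=16\pi GM_2^2\,\frac{\Omega_n}{(2\pi)^{n+1}}\,
\frac{p(n+2)}{n(n+3)}\,{\cal E}^2\,\omega^{n-6}.
\end{equation}
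With $16\pi GM_2=n\Omega_nq$ and
$\Omega_n^2/(2\pi)^{n+1}=2^{3-n}/p^2\Gamma(p/2)^2$, this is exactly
Eq.~(\ref{spectrum}).

The same coefficient controls the pole of Eq.~(\ref{gamma}). As $p\to4$ we
have $\lambda\simeq1/8(p-4)$, so that $\gamma_D\simeq(7/128)/(D-7)$. This is
what the integral of Eq.~(\ref{spectrum}) requires.

\subsection{Relation between the energy and $M_{\rm AH}$}

A second check comes from the equal-mass close limit, for which
$\chi\propto\chi_-$. We now use the units of the merged hole and write
$u=\delta\varPsi/\varPsi_0$. Equations (\ref{energy}) and (\ref{Jh}) give the
total energy of the perturbation as
\begin{equation}
E=M\,\frac{m}{H_1}\,\langle u^2\rangle,
\label{budget}
\end{equation}
where the brackets denote the average over the horizon. On general grounds
this should equal $M-M_{\rm AH}$ \cite{HW13}, where $M_{\rm AH}$ is the mass
of a Schwarzschild hole with the area of the apparent horizon.

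We verify this directly. A surface displaced from the throat by a proper
distance $\xi\propto{\mathbb S}$ has, to second order, the area
\begin{equation}
\Omega_n\left\langle1+\frac{n(n+1)}{p^2}u^2-\frac{2n\nu}{p}\,u\,\xi
+\frac{H_1}{2}\,\xi^2\right\rangle .
\end{equation}
Here we used $\partial_\xi u=-\nu u$ and $H_1=k^2+np/2$. Since
$\nu^2=k^2+p^2/4$, the minimum over $\xi$ is
$\Omega_n(1-nm\langle u^2\rangle/pH_1)$. The mass scales as the power $p/n$
of the area, and Eq.~(\ref{budget}) follows.

For the data of Ref.~\cite{YSS05}, the horizon value is
$u=4^{2/p-1}p\,z_0^2[(n+1)\cos^2\theta-1]$, and hence
\begin{equation}
\frac{M-M_{\rm AH}}{M}\simeq
\frac{n(n+2)p^2\,4^{4/p-1}}{(n+3)(n^2+3n+4)}\,z_0^4 .
\label{deficit}
\end{equation}
For $D=4$ the coefficient is $256/35$. Dividing their $\hat E_2=0.0252$ by it
reproduces their ratio $\alpha_4=E_{\rm rad}/(M-M_{\rm AH})=0.0034$. For
$D\ge5$ the same division gives smaller ratios than those in the August 2005
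version of that paper, for example $0.013$ instead of $0.016$ for $D=5$. We
have not traced this difference. Equation (\ref{deficit}) has been obtained
here in two independent ways, and our results do not use those numbers.

\section{Summary}

We have extended the close-limit analysis of higher-dimensional
Brill-Lindquist data to separate black holes of small mass ratio. The data
give the small hole the wrong tidal deformation, and its relaxation emits a
spectrum proportional to $q^2\omega^{D-8}$ up to the inverse of its radius.
Seven is therefore a critical dimension. For $D=7$ the total radiated energy
is given by Eq.~(\ref{D7}), and for $D\ge8$ by Eq.~(\ref{D8}). In both cases
it exceeds the point-particle value by an unbounded factor as $q\to0$.

The effect belongs to the conformally flat data and not to the infall. It
cannot be removed by changing the boundary condition at the throat. Such a
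change adds a multiple of $\chi_-$ to $\chi_+$, which leaves
Eq.~(\ref{asym}) intact, and with it the exponents and the coefficient for
$D=7$. To recover the $q^2$ law at finite separation, the data must include
the static deformation $\Phi_s$.

The values of $\epsilon_D$ remain to be computed. This needs one evolution of
Eq.~(\ref{master}) for each dimension, starting from the explicit function
$\Delta_0$. The $O(q^2)$ term in Eq.~(\ref{D7}) and the higher-order
corrections to the equal-mass close limit also remain outside our analysis.

\appendix

\section{Determining the master variables}

The potential of Ref.~\cite{KI03} is $V=fQ/16r^2H^2$, where
\begin{multline}
\tfrac14Q=n^2c^2x^3+c\left[2(2n^2-3n+4)m+(n-2)(n-4)c\right]x^2\\
-3n\left[(n-4)m+2(n-2)c\right]mx+4m^3+n(n+2)m^2 .
\end{multline}
We write $U=\kappa+fg$, with $g=[(n-2)m-ncx]/2H$ and $g'=p^2cmx/H^2$. The
right-hand side of Eq.~(\ref{V}), divided by $f$, is
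$(2\kappa+fg)(g+1)-pxg-fg'$. Multiplying by $4H^2$ and collecting the powers
of $x$ gives $Q/4$. This proves Eq.~(\ref{V}).

In Appendix A of Ref.~\cite{YSS05} the initial master variable is determined
from
\begin{equation}
-nr^{n/2}\chi=-\frac{P_X+P_Y}{16H^2}\,\Phi+\frac{Q_X+Q_Y}{4H}\,\Phi' .
\end{equation}
The polynomials given there factorize as $P_X+P_Y=16nH^2U$ and
$Q_X+Q_Y=-4nfH$, which yields Eq.~(\ref{ode}). Its homogeneous solution
diverges as $f^{-\kappa/p}$ at the horizon, so the bounded solution is
unique.

For an arbitrary $\Phi$, we define $\chi$ by Eq.~(\ref{ode}) and put
\begin{equation}
\Phi=r^{n/2}\psi/H,\qquad \Pi=f(\psi'+p\psi).
\end{equation}
Equation (\ref{ode}) then reads
\begin{equation}
H\chi=\Pi+\kappa\psi .
\label{first}
\end{equation}
Differentiating $\partial_*\Phi=r^{n/2-1}\chi-U\Phi/r$ and using
Eqs.~(\ref{V}) and (\ref{first}), we find
\begin{align}
r^{2-n/2}L\Phi
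&=-f\chi'+\left(\kappa-\frac{pcxf}{H}\right)\chi
-\frac{\kappa(\kappa-f)}{H}\,\psi\notag\\
&=-\frac fH\left(\Pi'-k^2\psi+2pcx\chi\right).
\label{L}
\end{align}

We first treat the conformally flat data. Since $H+nf=k^2+npx/2$,
Eq.~(\ref{Phi0}) states that
\begin{equation}
\kappa\psi=\left(k^2+\tfrac12npx\right)\chi-nf\chi' .
\label{psi}
\end{equation}
Equation (\ref{harm}) is equivalent to
$(f\chi')'=k^2\chi-pf\chi'+px\chi'/2$. Differentiating Eq.~(\ref{psi}) with
its help gives $\psi'+p\psi=n(\chi'-\chi)$. Thus $\Pi=nf(\chi'-\chi)$, and
Eq.~(\ref{first}) holds. One more differentiation gives
\begin{equation}
\Pi'-k^2\psi+2pcx\chi=\tfrac12npx\,(\chi'+n\chi),
\end{equation}
which is Eq.~(\ref{S}).

We next construct the static solution. It is known to be hypergeometric
\cite{KI03,Love}, and we give it in the form needed here. Let
$y=P_{l/p}(2r^p-1)$ be the Legendre function, and let $v=fy'$. Legendre's
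equation is $v'=k^2y-pv$. The choice
\begin{equation}
\psi=(H_1+cf)\,y-\frac{2H_1}{\kappa}\,v
\end{equation}
gives
\begin{equation}
\Pi=(H_1+cf)\,v-(n+1)k^2f\,y,\qquad \chi=\kappa y-v .
\end{equation}
In $\Pi'-k^2\psi+2pcx\chi$ the terms in $y$ cancel. The coefficient of $v$ is
$(n+1)(H_1-k^2)-pc=0$. Hence $L\Phi=0$ by Eq.~(\ref{L}), and this solution is
regular at the horizon.

For $l=2$ and $p>4$, the connection formula of the Legendre function gives
$y\propto r^2(1+\cdots)+\lambda r^{-n-1}(1+\cdots)$. The dots are power
series in $x$, and
\begin{equation}
\lambda=\frac{\Gamma(-1-4/p)\,\Gamma(1+2/p)^2}
{\Gamma(-2/p)^2\,\Gamma(1+4/p)} .
\end{equation}
The reflection and duplication formulas turn this into Eq.~(\ref{lambda}).
For $p\le4$ the solution still grows as $r^2$. For $p=4$ a logarithm appears
at relative order $x^2$, which does not affect Eq.~(\ref{tail}).

At large $r$, a term $r^j$ in $y$ gives $(\kappa-j)r^j$ in $\chi$. By
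Eq.~(\ref{ode}), it gives $(\kappa-j)r^{n/2+j}/(\kappa+p+j)$ in $\Phi$.
Normalizing to Eq.~(\ref{asym}), we obtain $\Phi_s=\Phi_g+\Phi_d$ with
\begin{equation}
\Phi_g=A\,r^{n/2+2}(1+\cdots),\qquad
\Phi_d=\frac{n^2\lambda}{4A}\,r^{-n/2-1}(1+\cdots).
\label{gd}
\end{equation}

\section{Formula for the energy}

Squaring $\partial_*\Phi+U\Phi/r=r^{n/2-1}\chi$ and using Eq.~(\ref{V}), we
have
\begin{equation}
(\partial_*\Phi)^2+V\Phi^2
=r^{n-2}\left[\chi^2-\kappa(\kappa-f)\frac{\psi^2}{H^2}\right]
-\partial_*\frac{U\Phi^2}{r}.
\end{equation}
Equation (\ref{first}) and the identity
$pcxf-(2\kappa+pf)H=-2H_1(\kappa-f)$ give
\begin{equation}
\partial_*\frac{r^p\psi^2}{H}
=2r^{n-2}\left[\psi\chi-H_1(\kappa-f)\frac{\psi^2}{H^2}\right].
\end{equation}
For conformally flat data, Eq.~(\ref{psi}) gives
$H_1\chi-\kappa\psi=nf(\chi'+p\chi/2)$, or
\begin{equation}
n\,\partial_*(r^p\chi^2)=2r^{n-2}\chi\,(H_1\chi-\kappa\psi).
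\end{equation}
Combining these three equations, we find
$(\partial_*\Phi_0)^2+V\Phi_0^2=\partial_*J$ with
\begin{equation}
J=\frac{r^p}{2H_1}\left(n\chi^2+\frac{\kappa\psi^2}{H}\right)
-\frac{U\Phi_0^2}{r}.
\end{equation}
At the horizon $U=\kappa$, $\Phi_0=\chi/\kappa$, and $\psi=H_1\chi/\kappa$.
Therefore
\begin{equation}
-J(1)=\frac{n^2p\,\chi(1)^2}{4k^2H_1}.
\label{Jh}
\end{equation}
For $\chi\propto\chi_-$, $J$ vanishes at infinity, and Eq.~(\ref{Jh}) is the
whole of $I$. With $\chi{\mathbb S}=4u/p$ it gives Eq.~(\ref{budget}).

For $\chi=\chi_+$ and $p>4$, we use $L\Phi_s=0$ to write the energy integral
of $\Delta_0$ as
\begin{equation}
I=\Big[J-(2\Phi_0-\Phi_s)\,\partial_*\Phi_s\Big]_{r=1}^{r=\infty}.
\end{equation}
At the horizon $\partial_*\Phi_s=0$. The contribution there is
Eq.~(\ref{Jh}) with $\chi_+(1)=4^{-2/p}/2$.

At infinity, the terms without $\Phi_d$ are powers $r^{4+p-jp}$ with integer
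$j\ge0$. None of them is constant when $p>4$. The two growing powers must
cancel, because $I$ is finite by Eq.~(\ref{tail}). The terms quadratic in
$\Phi_d$ decay. The terms linear in $\Phi_d$ tend to
\begin{equation}
\Phi_d\,\partial_*\Phi_g-\Phi_g\,\partial_*\Phi_d=\tfrac14n^2(n+3)\lambda,
\end{equation}
where we used Eq.~(\ref{gd}). Since $k^2H_1=(n+1)(n^2+3n+4)$ for $l=2$, we
arrive at
\begin{equation}
I=\frac{n^2(n+3)}{4}\,\lambda
+\frac{n^2p\,16^{-2/p}}{16(n+1)(n^2+3n+4)} .
\end{equation}
Substitution into Eq.~(\ref{EI}) gives Eqs.~(\ref{EDelta}) and (\ref{gamma}).

\end{document}
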